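\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\title{A short proof of Burnside unimodality for Chow rings of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FY}{\mathrm{FY}}
\renewcommand{\L}{\mathcal{L}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
Angarone, Nathanson and Reiner lifted Poincar\'e duality and the Hard Lefschetz theorem for the Chow ring of a matroid to equivariant maps between sets of basis monomials. We give a short proof of their theorem from the definitions. Both maps are given by closed formulas, checked without induction or symmetric chain decompositions. The injection needs only the semimodular inequality, and not the building set axiom.
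\end{abstract}

\maketitle

\section{Introduction}
\label{intro-section}

Let $\M$ be a simple matroid of rank $r+1$ on a ground set $E$, and let $\G$ be a building set in its lattice of flats $\L$, with $E\in\G$. Definitions are recalled in Section~\ref{background-section}. Feichtner and Yuzvinsky \cite{FY} attached to this data a graded \emph{Chow ring} $A=\bigoplus_{k=0}^r A^k$, with a $\Z$-basis of \emph{FY-monomials}
\begin{equation}
\label{FY-definition}
\FY:=\Big\{\, a=\prod_{F\in N}x_F^{a_F} \ :\ N\text{ is nested, and }0\le a_F<m_N(F)\text{ for all }F\in N \Big\}.
\end{equation}
Here $m_N(F):=\rk(F)-\rk(\vee N_{<F})$, where $N_{<F}$ is the set of members of $N$ strictly below $F$. Write $\FY^k$ for the set of FY-monomials of degree $k$. The sequence $|\FY^0|,\ldots,|\FY^r|$ is symmetric and unimodal, by the Hodge theory of Adiprasito, Huh and Katz \cite{AHK} and its extension to all building sets by Pagaria and Pezzoli \cite{PP}.

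Angarone, Nathanson and Reiner showed that symmetry and unimodality persist when the $\FY^k$ are compared as sets with a group action, that is, in the Burnside ring. Our purpose is to give a simpler proof of their result.

\begin{thm}[{\cite[Thm.~1.1]{ANR}}]
\label{main-theorem}
With $\M$ and $\G$ as above, let $G$ be a group of automorphisms of $\M$ that preserves $\G$, acting on monomials by $g(x_F)=x_{g(F)}$. Assume the \emph{stabilizer condition}:
\begin{equation}
\label{stabilizer-condition}
\text{an element of $G$ that maps a nested set to itself fixes each of its members.}
\end{equation}
Then there are $G$-equivariant
\begin{itemize}
\item[(i)] bijections $\pi:\FY^k\to\FY^{r-k}$ for $k\le r/2$, and
\item[(ii)] injections $\lambda:\FY^k\to\FY^{k+1}$ for $k<r/2$.
\end{itemize}
\end{thm}

Here is the injection. Write $a=x_{F_1}^{a_1}\cdots x_{F_n}^{a_n}$, listing the flats in an order that extends inclusion, with $F_n=E$ and with only $a_n$ allowed to vanish. Define the \emph{heights} of $a$ by
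\begin{equation}
\label{heights}
h_j:=\rk(F_1\vee\cdots\vee F_j)-2(a_1+\cdots+a_{j-1})-a_j \qquad (1\le j\le n),
\end{equation}
and put
\begin{equation}
\label{lambda-def}
\lambda(a):=a\cdot x_{F_i},\qquad\text{where $i$ is the \emph{first} index at which the height is largest.}
\end{equation}
The same $i$ is then the \emph{last} index at which the height of $\lambda(a)$ is largest, and this is why $\lambda$ is injective.

\begin{example}
\label{intro-example}
Take flats $F_1<F_2<F_3=E$ of ranks $3,7,10$, as in the running example of \cite[\S3]{ANR}. Two applications of $\lambda$ are shown below, with the heights $(h_1,h_2,h_3)$ under each monomial and the largest in bold.
\[
\begin{array}{ccccc}
x_{F_1}x_{F_2}^2 & \overset{\lambda}{\longmapsto} & x_{F_1}x_{F_2}^2x_E & \overset{\lambda}{\longmapsto} & x_{F_1}x_{F_2}^3x_E\\[3pt]
(2,3,\mathbf{4}) && (2,\mathbf{3},\mathbf{3}) && (\mathbf{2},\mathbf{2},1)
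\end{array}
\]
\end{example}

The proof in \cite{ANR} splits $\FY$ into products of chains and shows that each is centered at degree $r/2$. This rests on a rank identity, proved by induction from two structure theorems for nested sets, \cite[Prop.~2.8]{FK} and the forest property \cite[Prop.~2.4]{PP}. The maps then come from a third quoted theorem, that products of chains have symmetric chain decompositions. The proof below quotes none of these three results and contains no induction. For (ii), one application of the semimodular inequality replaces the structure theory of nested sets, and \eqref{lambda-def} replaces the decompositions. For (i), a few more lines show that this inequality is an equality. The hypotheses separate as a result: part (i) does not use the stabilizer condition, and part (ii) does not use the building set axiom.

Several ingredients are borrowed. From \cite[\S3]{ANR} we keep the device of adjoining $E$ to the support of a monomial, and the equivariant choice of orders on nested sets. Our $\pi$ is the complementation map mentioned in a remark there, where it is traced to \cite[Defn.~4.3]{PP}. Partial joins along a linear extension of a nested set appear in Feichtner and Kozlov \cite{FK}, and the proof of Lemma~\ref{jump-lemma}(b) adapts the standard argument for their Proposition~2.8; compare \cite[Lem.~2.3]{Xiong}. Acting at the first maximum of a sequence of partial sums is a classical idea. It is one form of the matchings of Aigner \cite{Aigner} and of Greene and Kleitman \cite{GK}, and of Kashiwara's tensor product rule \cite{Kashiwara}. A second proof in \cite{ANR}, for the maximal building set only, applies the Greene--Kleitman matching after encoding monomials as words in parentheses. What we add is the height function \eqref{heights}, which lets the rule act on the monomial itself, for every $\G$, and reduces its validity to semimodularity.

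We know of no other proof of Theorem~\ref{main-theorem} in full generality. Among later works, Liao \cite{Liao} proves equivariant $\gamma$-positivity at the level of characters for the maximal building set. Xiong \cite{Xiong} gives another combinatorial proof of symmetry and unimodality for all building sets, without a group action. Schweitzer and Vecchi \cite{SV} use symmetric chain decompositions to study Chow polynomials of posets, and Nathanson \cite{Nathanson} adapts the maps of \cite{ANR} to multipermutohedral Chow rings.

Section~\ref{background-section} gives the definitions and the one lemma we need. Section~\ref{main-theorem-section} proves the theorem.

\section{Background}
\label{background-section}

\subsection{Building sets and nested sets}

The rank function of $\L$ satisfies the \emph{semimodular inequality}
\[
\rk(X\vee Y)+\rk(X\wedge Y)\le\rk(X)+\rk(Y).
\]
In particular, the rank of a join is at most the sum of the ranks. The empty join is $\hat0=\varnothing$.

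Given $\G\subseteq\L\setminus\{\hat0\}$, the \emph{factors} of a flat $X\neq\hat0$ are the maximal elements $B_1,\ldots,B_s$ of $\{F\in\G:F\le X\}$. One calls $\G$ a \emph{building set} if $[\hat0,X]\cong[\hat0,B_1]\times\cdots\times[\hat0,B_s]$ for every such $X$. Comparing the lengths of these two posets gives the only consequence of this axiom that we use:
\begin{equation}
\label{ranks-add}
\rk(X)=\rk(B_1)+\cdots+\rk(B_s).
\end{equation}

A set $N\subseteq\G$ is \emph{nested} if no join of two or more pairwise incomparable members of $N$ lies in $\G$. Applying this to the maximal elements of a subset $S$ of a nested set, we see that
\begin{equation}
\label{join-fact}
\vee S\in\G\quad\text{implies}\quad \vee S\in S.
\end{equation}

\subsection{FY-monomials}

For a monomial $a$ in the variables $\{x_F\}_{F\in\G}$, let $N(a):=\{F:a_F>0\}\cup\{E\}$. Membership in $\FY$ can always be tested on this set:
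\begin{equation}
\label{FY-test}
a\in\FY\quad\Longleftrightarrow\quad N(a)\text{ is nested, and }a_F<m_{N(a)}(F)\text{ for all }F\in N(a).
\end{equation}
Indeed, suppose $a$ and $N$ are as in \eqref{FY-definition}. If $E\notin N$, adjoin it with exponent $0$. The set stays nested, the other bounds do not change, and the bound at $E$ is positive by \eqref{join-fact}. Then delete the flats $F\ne E$ with $a_F=0$, which can only increase the remaining bounds. The converse is immediate.

Every $g\in G$ preserves ranks, joins and $\G$. So it preserves nested sets, and
\begin{equation}
\label{invariance}
N(g(a))=g(N(a)),\qquad m_{g(N)}(g(F))=m_N(F).
\end{equation}
In particular, $G$ permutes each $\FY^k$.

\subsection{Rank jumps}

A \emph{listing} of a nested set $N$ is an ordering $(F_1,\ldots,F_n)$ of its members in which $F_j<F_i$ implies $j<i$. Given a listing, put $X_i:=F_1\vee\cdots\vee F_i$ and $\rho_i:=\rk(X_i)$, so that $\rho_0=0$.

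\begin{lemma}
\label{jump-lemma}
For any listing of a nested set $N$ and any $1\le i\le n$,
\begin{itemize}
\item[(a)] $\rho_i-\rho_{i-1}\le m_N(F_i)$, and
\item[(b)] equality holds, since $\G$ is a building set.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\vee N_{<F_i}\le F_i\wedge X_{i-1}$, semimodularity gives
$\rho_i-\rho_{i-1}\le\rk(F_i)-\rk(F_i\wedge X_{i-1})\le m_N(F_i)$.

(b) Let $B$ be a factor of $X_i$ with $F_i\le B$. For $j\le i$, let $W_j$ be the join of those of $F_1,\ldots,F_j$ that are contained in $B$. Each of the others is contained in some other factor of $X_i$, and by \eqref{ranks-add} the ranks of the other factors sum to $\rho_i-\rk(B)$. Hence
\begin{equation}
\label{used-twice}
\rho_j\le\rk(W_j)+\rho_i-\rk(B).
\end{equation}
Taking $j=i$ shows that $W_i=B$. By \eqref{join-fact}, $B$ is one of $F_1,\ldots,F_i$, and as it contains $F_i$, it equals $F_i$. Thus $W_{i-1}=\vee N_{<F_i}$, and taking $j=i-1$ in \eqref{used-twice} gives $m_N(F_i)\le\rho_i-\rho_{i-1}$.
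\end{proof}

\section{Proof of Theorem~\ref{main-theorem}}
\label{main-theorem-section}

\begin{proof}[Proof of (i)]
For $a\in\FY^k$ with $N=N(a)$, define
\[
\pi(a):=x_E^{-1}\prod_{F\in N}x_F^{\,m_N(F)-a_F}.
\]
This reverses the range $1\le a_F\le m_N(F)-1$ for each $F\ne E$ in $N$, and the range $0\le a_E\le m_N(E)-1$. So $N(\pi(a))=N$, and by \eqref{FY-test}, $\pi$ is an involution on $\FY$. It is $G$-equivariant by \eqref{invariance}. By Lemma~\ref{jump-lemma}(b), applied to any listing of $N$, the sum $\sum_{F\in N}m_N(F)$ telescopes to $\rk(E)=r+1$. Hence $\pi(a)$ has degree $r-k$.
\end{proof}

\begin{proof}[Proof of (ii)]
In each $G$-orbit of nested sets, choose one member $N$ and a listing $(F_1,\ldots,F_n)$ of it, and give $g(N)$ the listing $(g(F_1),\ldots,g(F_n))$. This is unambiguous by \eqref{stabilizer-condition}.

Let $k<r/2$ and $a\in\FY^k$. Let $(F_1,\ldots,F_n)$ be the chosen listing of $N=N(a)$, and put $a_j:=a_{F_j}$, so that $F_n=E$ and $a_j\ge1$ for $j<n$. As in the Introduction, let $i$ be the first index maximizing
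\[
h_j=\rho_j-2(a_1+\cdots+a_{j-1})-a_j,
\]
and set $\lambda(a):=a\cdot x_{F_i}$. Note that $N(\lambda(a))=N$.

\vskip.1in
\noindent
{\sf Step 1. $\lambda(a)$ lies in $\FY^{k+1}$.}
By \eqref{FY-test}, we must show that $m_N(F_i)-a_i\ge2$. This follows from Lemma~\ref{jump-lemma}(a) and the choice of $i$:
\[
m_N(F_i)-a_i\ \ge\ \rho_i-\rho_{i-1}-a_i\ =\
\begin{cases}
(h_i-h_{i-1})+a_{i-1}\ \ge\ 1+1 & \text{if }i>1,\\[2pt]
h_1\ \ge\ h_n\ =\ r+1-2k+a_n\ \ge\ 2 & \text{if }i=1.
\end{cases}
\]

\noindent
{\sf Step 2. $\lambda$ is injective.}
The heights of $\lambda(a)$, computed from the same listing of $N$, are
\begin{equation}
\label{new-heights}
h_1,\ \ldots,\ h_{i-1},\quad h_i-1,\quad h_{i+1}-2,\ \ldots,\ h_n-2.
\end{equation}
We have $h_j\le h_i-1$ for $j<i$, and $h_j-2<h_i-1$ for $j>i$. So $i$ is the last index at which \eqref{new-heights} is largest. Thus $\lambda(a)$ determines $F_i$, and hence determines $a$.

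\vskip.1in
\noindent
{\sf Step 3. $\lambda$ is equivariant.}
For $g\in G$, the chosen listing of $N(g(a))$ is $(g(F_1),\ldots,g(F_n))$. So $g(a)$ has the same heights as $a$, and $\lambda(g(a))=g(a)\cdot x_{g(F_i)}=g(\lambda(a))$.
\end{proof}

\begin{remark}
The proof of (ii) never used \eqref{ranks-add}. It applies to any $G$-stable family $\G$ of nonempty flats that contains $E$ and satisfies \eqref{stabilizer-condition}, with nested sets and $\FY$ defined as above. In this generality a symmetric chain decomposition need not exist. For example, in the Boolean matroid on $E=1234$, the family $\G=\{12,\,23,\,E\}$ gives $(|\FY^0|,\ldots,|\FY^3|)=(1,3,4,1)$.

Likewise, the proof of (i) never used \eqref{stabilizer-condition}. That condition cannot be dropped from (ii), as shown in \cite[\S3]{ANR} using the minimal building set of the partition lattice $\Pi_{12}$.
\end{remark}

\begin{remark}
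The bijection built from symmetric chains in \cite{ANR} has a property not asked for in Theorem~\ref{main-theorem}: each monomial divides its image. Iterating \eqref{lambda-def} recovers this too. Steps 1--3 apply to any FY-monomial whose largest height is at least $2$, whatever its degree, and by \eqref{new-heights} each application lowers the largest height by exactly one. For $a\in\FY^k$ with $k\le r/2$, the largest height is at least $h_n\ge r+1-2k$, so the rule can be applied $r-2k$ times. This gives an equivariant injection $\lambda^{r-2k}:\FY^k\to\FY^{r-k}$ with the divisibility property, and it is a bijection by (i).
\end{remark}

\end{document}
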